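\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\so}{\mathcal S_0}
\newcommand{\ka}{\kappa}
\newcommand{\bn}{\bar\nabla}

\begin{document}

\title[Closed Weingarten hypersurfaces between barriers]
{A short existence proof for closed Weingarten hypersurfaces between barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short elliptic proof of Gerhardt's Lorentzian and Riemannian
existence theorems for closed convex hypersurfaces whose curvature is a
prescribed function of the point and the normal.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $N$ be a smooth, connected, Riemannian or Lorentzian manifold of dimension
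$n+1\ge3$, and let $\Omega\subset N$ be open, connected and precompact, with
two boundary components $M_1$, $M_2$ of class $C^{4,\alpha}$, $0<\alpha<1$.
The problem is to find a closed, space-like, strictly convex hypersurface
$M\subset\bar\Omega$ with
\begin{equation}\label{problem}
F|_M=f(p,\nu).
\end{equation}
Here $f$ is a positive $C^{2,\alpha}$ function of the point $p\in\bar\Omega$
and the unit normal $\nu$, and $F$ is evaluated at the principal curvatures
$\ka_i$. In a Riemannian space every hypersurface counts as space-like.
Throughout, $F$ belongs to the class $(K)$, which is recalled in
Section~\ref{S:F}, and satisfies in the positive cone
\begin{equation}\label{structure}
n\epsilon_0F\le F_iH,\qquad 1\le i\le n,
\end{equation}
where $\epsilon_0>0$, $F_i=\partial F/\partial\ka_i$ and $H=\sum\ka_i$. The
model case is the Gaussian curvature.

For $f$ independent of $\nu$, Gerhardt solved such problems under barrier
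conditions in \cite{G96,G00}. He treated the general right-hand side in
\cite{G02}, see also \cite{G06}, by a curvature flow. The flow starts at $M_2$
if $N$ is Lorentzian and at $M_1$ if $N$ is Riemannian. Each case has its own
evolution inequality for the gradient, and the second also needs a lower bound
for $F$ along the flow.

Later he found an elliptic method \cite{G07}: the equation is deformed into one
whose right-hand side decreases so steeply across a given hypersurface that
this is its only solution, and the Sard--Smale theorem is applied. This removed
the curvature assumption on a Riemannian $N$. The method takes the a priori
estimates as an input, and it is carried out for $F,f\in C^5$ and
$M_i\in C^{6,\alpha}$, after the barriers have been made strict. Its longest
step is the uniqueness proof, which uses a tubular neighbourhood of $M_2$, a
comparison of eigenvalues with respect to two different metrics, and, in the
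Lorentzian case, a new time function.

We keep the idea of this deformation and simplify both the estimates and the
uniqueness proof. First, \eqref{structure} improves the concavity inequality of
the class $(K)$ by a factor $1+\epsilon$, which disposes of all third order
terms pointwise. The curvature estimate then results from adding three
inequalities, none of which depends on the signature. Secondly, we foliate
$\bar\Omega$ by interpolating linearly between the barriers. Touching a
hypersurface with the leaves gives the uniqueness and the $C^0$-estimate at
once, and only hypersurfaces with a common tangent plane have to be compared.

The results to be proved are Theorems 0.2 and 0.3 of \cite{G02}, with their
original regularity assumptions and non-strict barriers.

\subsection{The Lorentzian case}
Let $N$ be globally hyperbolic with a compact Cauchy hypersurface $\so$. Let
the $M_i$ be connected, space-like and achronal, with $M_1$ in the past of
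$M_2$. All normals are past directed.

\begin{definition}
We call $M_2$ an \emph{upper barrier} for $(F,f)$ if it is strictly convex and
$F\ge f(p,\nu)$ on $M_2$. We call $M_1$ a \emph{lower barrier} if
$F\le f(p,\nu)$ at those of its points, if any, where it is strictly convex.
A function $\chi\in C^2(\bar\Omega)$ is \emph{strictly convex} if
$\bn^2\chi\ge c_0\bar g$ for some $c_0>0$, where $\bar g$ and $\bn$ are the
metric and the connection of $N$.
\end{definition}

\begin{thm}\label{T:L}
If $M_1$ and $M_2$ are a lower and an upper barrier, and $\bar\Omega$ carries a
strictly convex function, then \eqref{problem} is solved by a strictly convex
space-like graph $M\subset\bar\Omega$ over $\so$ of class $C^{4,\alpha}$.
\end{thm}

\subsection{The Riemannian case}
Let $N$ have sectional curvature $K_N\le0$. As in \cite{G96}, from which
\cite{G02} takes its polar coordinates, $N$ is understood to be complete. Let
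the $M_i$ be strictly convex and homeomorphic to $S^n$, with mean curvature
vector pointing out of $\Omega$ along $M_1$ and into $\Omega$ along $M_2$. The
normal $\nu$ points in the opposite direction.

\begin{thm}\label{T:R}
If $M_1$ and $M_2$ are a lower and an upper barrier, then \eqref{problem} is
solved by a closed strictly convex hypersurface $M\subset\bar\Omega$ of class
$C^{4,\alpha}$.
\end{thm}

Section~\ref{S:F} contains the improved concavity inequality. In
Section~\ref{S:N} the two theorems are reduced to a single statement.
Section~\ref{S:low} gives the gradient estimate and the comparison with the
leaves, Section~\ref{S:def} the deformation, and Section~\ref{S:C2} the
curvature estimate. The proof is completed in Section~\ref{S:ex}. No result of
\cite{G96,G00,G02,G06,G07} is assumed.

\section{Curvature functions}\label{S:F}

Let $\Gamma_+\subset\R^n$ be the open positive cone. A symmetric function of
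class $C^{2,\alpha}$ on $\Gamma_+$, applied to the eigenvalues, defines a
$C^{2,\alpha}$ function of positive definite symmetric matrices $(h_{ij})$, cf.\
\cite{Ba}. Upper indices denote its derivatives with respect to the $h_{ij}$.

\begin{definition}
The class $(K)$ consists of the symmetric functions
$F\in C^{2,\alpha}(\Gamma_+)\cap C^0(\bar\Gamma_+)$ that are homogeneous of
some degree $d_0>0$, vanish on $\partial\Gamma_+$, have $F_i>0$ in $\Gamma_+$,
and for which $G=\log F$ satisfies
\begin{equation}\label{K}
G^{ij,kl}\eta_{ij}\eta_{kl}\le-G^{ik}\tilde h^{jl}\eta_{ij}\eta_{kl}
\end{equation}
for all symmetric $(\eta_{ij})$, where $(\tilde h^{ij})=(h_{ij})^{-1}$.
\end{definition}

In particular, $G$ is an increasing concave function of $(h_{ij})$. If
$h_{ij}=\ka_i\delta_{ij}$, then $G^{ij}=G_i\delta_{ij}$ with $G_i=F_i/F$. We
always label the eigenvalues so that $\ka=\ka_n$ is the largest. Euler's
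relation, and \eqref{structure} together with $H\le n\ka$, give
\begin{equation}\label{euler}
\sum_iG_i\ka_i=d_0,\qquad G_n\ka\ge\epsilon_0.
\end{equation}

\begin{lem}\label{L:conc}
Let $\epsilon=\epsilon_0/d_0$. At $h_{ij}=\ka_i\delta_{ij}$ every symmetric
$(\eta_{ij})$ satisfies
\begin{equation}
-\ka\,G^{ij,kl}\eta_{ij}\eta_{kl}\ge
G_n\eta_{nn}^2+(1+\epsilon)\sum_{i<n}G_i\eta_{in}^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{K} the left-hand side is at least
$\ka\sum_{i,j}G_i\ka_j^{-1}\eta_{ij}^2$. In this sum $\eta_{nn}^2$ has the
coefficient $G_n$, and $\eta_{in}^2=\eta_{ni}^2$, $i<n$, has the coefficient
$G_i+G_n\ka/\ka_i$. By \eqref{euler},
$G_n\ka/\ka_i\ge\epsilon_0/\ka_i\ge\epsilon G_i$.
\end{proof}

\section{Notations and preliminary results}\label{S:N}

Let $X$ be the embedding of a space-like hypersurface $M$ with unit normal
$\nu$, and put $\sigma=\langle\nu,\nu\rangle=\pm1$. Its metric, connection and
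second fundamental form are $g_{ij}$, $\nabla$ and $h_{ij}$. Covariant
derivatives along $M$ are written as indices. The equations of Gau{\ss},
Weingarten and Codazzi read
\begin{gather}
X_{ij}=-\sigma h_{ij}\nu,\qquad \nu_i=h_i^kX_k,\label{GW}\\
h_{ij;k}-h_{ik;j}=\bar R(\nu,X_i,X_j,X_k),\label{codazzi}\\
R_{ijkl}=\sigma(h_{ik}h_{jl}-h_{il}h_{jk})+\bar R(X_i,X_j,X_k,X_l).\label{gauss}
\end{gather}
Strict convexity means $(h_{ij})>0$. Pointwise computations are made in an
orthonormal frame $(e_i)$ with $h_{ij}=\ka_i\delta_{ij}$; two equal lower
indices imply no summation.

Suppose that a neighbourhood of $\bar\Omega$ is a product $I\times\so$ of an
open interval and a closed connected manifold, with points $p=(\tau,x)$, and
that
\begin{equation}\label{setting}
\begin{gathered}
\bar g=e^{2\psi}\{\sigma\,d\tau^2+\sigma_{ij}(\tau,x)\,dx^idx^j\},
\qquad \psi=0\ \text{ if }\sigma=1,\\
\Omega=\{u_1(x)<\tau<u_2(x)\},\qquad M_i=\{\tau=u_i(x)\},
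\end{gathered}
\end{equation}
where $u_1<u_2$ are of class $C^{4,\alpha}$ and the $M_i$ are space-like. The
normal of a space-like graph is chosen so that
\begin{equation}
\theta=\sigma\langle\nu,\bn\tau\rangle>0 .
\end{equation}

\begin{thm}\label{T:main}
Assume \eqref{setting}. If $M_1$ and $M_2$ are a lower and an upper barrier,
and there is a strictly convex $\chi\in C^2(\bar\Omega)$, then \eqref{problem}
is solved by a strictly convex space-like graph $M\subset\bar\Omega$ over $\so$
of class $C^{4,\alpha}$.
\end{thm}

We check that this contains Theorems~\ref{T:L} and~\ref{T:R}.

\subsection{The Lorentzian case}
By the smooth splitting theorem \cite{BS}, a globally hyperbolic $N$ is a
product $\R\times\so$ with a metric as in \eqref{setting}, $\tau$ increasing
towards the future. The time-like lines $\R\times\{x\}$ meet $M_i$
transversally and at most once. The projection $M_i\to\so$ is thus an injective
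local diffeomorphism, and it is onto because $M_i$ is compact. So the $M_i$ are
graphs of functions $u_1<u_2$. The region between them is the only precompact
component of their complement, and hence equals $\Omega$. The condition
$\theta>0$ selects the past directed normal.

\subsection{The Riemannian case}
The following reduction corresponds to \cite[Theorem 4.7]{G96}. We use
Alexander's extension of Hadamard's theorem \cite{Al}: in a complete, simply
connected manifold of dimension at least three with $K\le0$, a closed connected
strictly convex hypersurface bounds a convex body.

Let $D$ be a component of the preimage of $\bar\Omega$ in the universal cover
of $N$. As the $M_i$ are simply connected, each component of $\partial D$ is a
copy of $M_1$ or $M_2$, and so bounds a convex body. By the assumption on the
mean curvature vectors, the interior of $D$ lies outside this body in the first
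case and inside it in the second. Two bodies of the second kind contain each
other's boundary, and therefore coincide. Hence $D\to\bar\Omega$ has only one
sheet, and we may identify $\Omega$ with the region between two convex bodies
$B_1\subset\operatorname{int}B_2$.

Let $\tau$ be the distance from an interior point of $B_1$. Every ray from this
point crosses $\partial B_i$ once and transversally, so polar coordinates yield
\eqref{setting} with $\so=S^n$. Since $K_N\le0$, the function $\chi=\tau^2/2$
satisfies $\bn^2\chi\ge\bar g$.

\section{Lower order estimates}\label{S:low}

From now on the hypotheses of Theorem~\ref{T:main} are in force. A
$C^2$ graph $M\subset\bar\Omega$ over $\so$ is called \emph{admissible} if it
is space-like and strictly convex. On such a graph
$\bn\tau=\nabla\tau+\theta\nu$, and with \eqref{GW} we obtain
\begin{gather}
|\nabla\tau|^2=\sigma(e^{-2\psi}-\theta^2),\qquad
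\tau_{ij}=\bn^2\tau(X_i,X_j)-\theta h_{ij},\label{tau}\\
\sigma\theta_i=h_i^k\tau_k+\bn^2\tau(\nu,X_i).\label{theta}
\end{gather}
Convexity alone bounds the gradient. This fact and the type of test function
are known from \cite{G96,G00}.

\begin{lem}\label{L:C1}
There is a constant $c$ such that $c^{-1}\le\theta\le c$ on every admissible
graph. Consequently, the pairs $(p,\nu)$ of all admissible graphs lie in one
compact set $\mathcal K$ of unit vectors with $\theta>0$.
\end{lem}

\begin{proof}
Let $\lambda>0$ and $w=\log\theta+\sigma\lambda\tau$. At a critical point of
$w$ we have $\sigma\theta_i=-\lambda\theta\tau_i$. Contracting \eqref{theta}
with $\nabla\tau$ and using $(h_{ij})>0$, we get
\begin{equation}
\lambda\theta|\nabla\tau|^2\le-\bn^2\tau(\nu,\nabla\tau)
=\theta\,\bn^2\tau(\nu,\nu)-\bn^2\tau(\nu,\bn\tau).
\end{equation}
If $\sigma=1$, the last term vanishes because $|\bn\tau|=1$, so that
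$0\le\lambda(1-\theta^2)\le c$. If $\sigma=-1$, then $\theta\ge e^{-\psi}$ and
the components of $\nu$ are $O(\theta)$, so that
$0\le\lambda(\theta^2-e^{-2\psi})\le c\theta^2$. Here $c$ is independent of
$\lambda$ and $M$. With $\lambda=2c$ we find $\frac12\le e^{2\psi}\theta^2\le2$
in both cases. This bounds the maximum and the minimum of $w$, and hence
$|\log\theta|$.
\end{proof}

We now replace $\tau$ by the coordinate
\begin{equation}
s=\frac{\tau-u_1(x)}{u_2(x)-u_1(x)},
\end{equation}
which identifies $\bar\Omega$ with $[0,1]\times\so$, and we write graphs as
$M[u]=\{s=u(x)\}$. By \eqref{GW}, in local coordinates of $\so$,
\begin{equation}\label{graph}
h_{ij}=-\rho\,D_{ij}u+A_{ij},\qquad
\rho=\langle\partial_s,\nu\rangle=(u_2-u_1)e^{2\psi}\theta>0,
\end{equation}
where $\rho$, $A_{ij}$, and also $g_{ij}$ and $\nu$, are $C^{2,\alpha}$
functions of $(x,u,Du)$, defined whenever the tangent plane is space-like.

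The level sets of $s$ will be called \emph{leaves}. They need not be convex or
even space-like. Let $\mathcal A\subset\bar\Omega$ be the relatively open set
of points at which the leaf is space-like and strictly convex, and let
$P\in C^{2,\alpha}(\mathcal A)$ be the value of $G$ on the leaf.

\begin{lem}\label{L:touch}
There is a constant $c_1$ with the following property. Let $M$ be admissible
and $p\in M$. If $s|_M$ has a minimum at $p$, then $p\in\mathcal A$ and
\begin{equation}
G|_M(p)\le P(p)\le c_1 .
\end{equation}
If $s|_M$ has a maximum at $p$ and $p\in\mathcal A$, then $G|_M(p)\ge P(p)$. In
both cases $M$ and the leaf have the same normal at $p$.
\end{lem}

\begin{proof}
At an extremum $Du=0$, so $M=M[u]$ and the leaf share $\nu$, $g_{ij}$ and
$A_{ij}$, and $A_{ij}$ is the second fundamental form of the leaf. By
\eqref{graph}, $0<(h_{ij})\le(A_{ij})$ at a minimum and $(h_{ij})\ge(A_{ij})$
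at a maximum, and $G$ is increasing. The points of $\bar\Omega$ at which the
leaf has a normal in $\mathcal K$ form a compact set. On it the principal
curvatures of the leaves are bounded, which gives $c_1$.
\end{proof}

\section{The deformation problem}\label{S:def}

Since $M_2\subset\mathcal A$, there is $0<\delta<\frac12$ with
$\{s\ge1-2\delta\}\subset\mathcal A$. Put $s_0=1-\delta$ and, in analogy with
\cite[Section 2]{G07},
\begin{equation}
\gamma_0(s,x)=P(s_0,x)+\Lambda(s_0-s).
\end{equation}
We fix $\Lambda$ so large that
\begin{equation}\label{Lambda}
\partial_s(P-\gamma_0)>0\quad\text{for } s\ge1-2\delta,\qquad
\gamma_0>c_1\quad\text{for } s\le1-2\delta,
\end{equation}
and consider, for $0\le t\le1$, the equations
\begin{equation}\label{Et}
G|_{M[u]}=\gamma_t(p,\nu):=(1-t)\gamma_0(p)+t\log f(p,\nu).
\end{equation}

\begin{lem}\label{L:C0}
For $t=0$ the only admissible solution of \eqref{Et} is $u\equiv s_0$. For
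$t<1$ every admissible solution satisfies $0<u<1$.
\end{lem}

\begin{proof}
For $s\ge1-2\delta$ the function $P-\gamma_0$ has the sign of $s-s_0$.
Therefore Lemma~\ref{L:touch} and \eqref{Lambda} show that, on any admissible
$M[u]$,
\begin{equation}\label{signs}
\begin{aligned}
G&>\gamma_0\quad\text{at the maximum points of $u$, if }\max u>s_0,\\
G&<\gamma_0\quad\text{at the minimum points of $u$, if }\min u<s_0 .
\end{aligned}
\end{equation}
This proves the first claim. At a point with $u=1$, Lemma~\ref{L:touch} and the
upper barrier condition give $G\ge P\ge\log f$, so $G>\gamma_t$ for $t<1$ by
\eqref{signs}. At a point with $u=0$, the same lemma shows that $M_1$ is
strictly convex. Hence $G\le P\le\log f$ there, and $G<\gamma_t$ for $t<1$.
\end{proof}

\section{$C^2$-estimates}\label{S:C2}

Let $M$ be an admissible solution of \eqref{Et} of class $C^4$, and write
$\gamma=\gamma_t$. Constants $c$, and those implied by $O(\cdot)$, are
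independent of $M$ and $t$. By Lemma~\ref{L:C1} the frames
$(\nu,e_1,\dots,e_n)$ stay in a compact set. Thus any fixed continuous tensor
on $\bar\Omega$ has bounded components in them, and the derivatives of $\gamma$
with respect to $(p,\nu)$ are bounded up to the second order. Set
\begin{equation}
L\varphi=G^{ij}\varphi_{ij}-b^k\varphi_k,\qquad
b^k=g^{kl}\,D_\nu\gamma(X_l),\qquad T=\sum_iG_i .
\end{equation}
The bounded field $b$ is included, as is usual, to cancel the terms caused by
the dependence of $\gamma$ on $\nu$.

\begin{lem}\label{L:three}
On $M$ we have
\begin{align}
L\chi&\ge c^{-1}T-c,\label{I1}\\
L(-\sigma\theta)&\ge c^{-1}\ka-c(1+T).\label{I2}
\end{align}
Near each point $p$ with $\ka(p)\ge1$ there is a $C^2$ function $\zeta\le\ka$
such that $\zeta(p)=\ka(p)$ and, at $p$,
\begin{equation}\label{I3}
L\log\zeta\ge-c(\ka+T).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{GW}, $\chi_{ii}\ge c_0-c\ka_i$. In view of \eqref{euler} this gives
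\eqref{I1}.

Differentiating the equation once, and differentiating \eqref{theta} with the
help of \eqref{GW}, \eqref{codazzi} and \eqref{tau}, we find
\begin{align}
\sum_iG_ih_{ii;k}&=b^k\ka_k+O(1)\qquad\text{for each }k,\\
\sigma\theta_{ii}&=\sum_kh_{ii;k}\tau_k-\theta\ka_i^2+O(1+\ka_i).
\end{align}
As $\sigma\theta_k=\ka_k\tau_k+O(1)$, the terms $b^k\ka_k\tau_k$ cancel in
$L\theta$, and
\begin{equation}
L(-\sigma\theta)=\theta\sum_iG_i\ka_i^2+O(1+T).
\end{equation}
Now \eqref{I2} follows from $\theta\ge c^{-1}$ and
$G_n\ka^2\ge\epsilon_0\ka$.

To prove \eqref{I3}, extend $e_n$ to a unit vector field $E$ with
$\nabla E(p)=0$, and let $\zeta=h(E,E)$. At $p$ we have
$h(\nabla_i\nabla_iE,E)=\ka\langle\nabla_i\nabla_iE,E\rangle
=-\ka|\nabla_iE|^2=0$, hence $\zeta_i=h_{nn;i}$ and $\zeta_{ii}=h_{nn;ii}$.

The right-hand side of \eqref{codazzi} is $O(1)$, and its covariant derivative
is $O(\ka)$ by \eqref{GW}. Thus $h_{nn;ii}=h_{ni;ni}+O(\ka)$ and
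$h_{ii;nn}=h_{ni;in}+O(\ka)$. The Ricci identity and \eqref{gauss} give
\[
|h_{ni;ni}-h_{ni;in}|=(\ka-\ka_i)|R_{inin}|\le\ka(\ka\ka_i+c).
\]
Multiplying by $G_i$ and using \eqref{euler}, we get
\begin{equation}\label{commute}
\sum_iG_i\zeta_{ii}\ge\sum_iG_ih_{ii;nn}-c\ka(\ka+T).
\end{equation}
Next, differentiate the equation twice in the direction $e_n$. By \eqref{GW}
and \eqref{codazzi},
\begin{equation}\label{twice}
\sum_iG_ih_{ii;nn}+G^{ij,kl}h_{ij;n}h_{kl;n}
=b^kh_{nk;n}+O(\ka^2)=b^k\zeta_k+O(\ka^2).
\end{equation}
Finally, $\zeta_n=h_{nn;n}$, while for $i<n$ we have $\zeta_i=h_{in;n}+O(1)$
and therefore $\zeta_i^2\le(1+\epsilon)h_{in;n}^2+c$. So Lemma~\ref{L:conc}
yields
\begin{equation}\label{third}
-\ka\,G^{ij,kl}h_{ij;n}h_{kl;n}\ge\sum_iG_i\zeta_i^2-cT .
\end{equation}
Together, \eqref{commute}--\eqref{third} say that
$L\zeta\ge\ka^{-1}\sum_iG_i\zeta_i^2-c\ka(\ka+T)$. This is \eqref{I3}, because
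$L\log\zeta=\ka^{-1}L\zeta-\ka^{-2}\sum_iG_i\zeta_i^2$ at $p$.
\end{proof}

The use of off-diagonal concavity terms against third derivatives goes back to
Pogorelov, cf.\ also \cite{SUW}. The test function below is the one employed in
\cite{G00} for $f=f(p)$ in Lorentzian spaces.

\begin{lem}\label{L:C2}
The principal curvatures of $M$ lie in a compact subset of $\Gamma_+$ that is
independent of $M$ and $t$.
\end{lem}

\begin{proof}
With $c$ as in Lemma~\ref{L:three}, put $\lambda=c(c+1)$,
$\mu=c^2(1+\lambda)$, and let
\begin{equation}
w=\log\ka-\lambda\sigma\theta+\mu\chi
\end{equation}
attain its maximum at $p$. If $\ka(p)\ge1$, then
$\log\zeta-\lambda\sigma\theta+\mu\chi$ has a local maximum at $p$, and there
\begin{equation}
0\ge L\log\zeta+\lambda L(-\sigma\theta)+\mu L\chi\ge\ka-c(\lambda+\mu).
\end{equation}
So $\ka(p)$ is bounded in any case. Since $\theta$ and $\chi$ are bounded, this
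bounds $w$, and then $\ka$, from above on $M$. The curvatures also stay away
from $\partial\Gamma_+$, because $F=e^\gamma$ has a positive lower bound on $M$,
whereas $F$ is continuous on $\bar\Gamma_+$ and zero on $\partial\Gamma_+$.
\end{proof}

\section{Existence of a solution}\label{S:ex}

We need the homotopy invariance of the mod $2$ degree for Fredholm maps. As our
map will only be $C^1$, we recall the classical reduction to finite dimensions
due to Caccioppoli, cf.\ \cite{BFP}.

\begin{lem}\label{L:deg}
Let $E_1,E_2$ be Banach spaces, $U\subset E_1$ open, and
$\Psi:[0,t_1]\times U\to E_2$ a $C^1$ map with compact zero set, such that
$D_u\Psi$ is everywhere Fredholm of index $0$. If $\Psi(0,\cdot)$ has exactly
one zero, and $D_u\Psi$ is invertible there, then $\Psi(t_1,\cdot)$ has a zero.
\end{lem}

\begin{proof}
By compactness there is a finite-dimensional subspace $V\subset E_2$ with
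$V+\operatorname{im}D_u\Psi=E_2$ on an open neighbourhood $\mathcal O$ of the
zero set. By the implicit function theorem, $W=\mathcal O\cap\Psi^{-1}(V)$ is a
$C^1$ manifold of dimension $\dim V+1$, whose boundary consists of its points
with $t\in\{0,t_1\}$. The map $\Psi:W\to V$ has compact zero set. Such a map
has an even number of zeros on $\partial W$ whenever they are all regular for
$\Psi|_{\partial W}$: after a small perturbation they are the end points of a
compact one-dimensional manifold, cf.\ \cite[Chapters 2 and 5]{Hi}. If
$\Psi(t_1,\cdot)$ had no zero, there would be exactly one zero on $\partial W$,
and it would be regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $U\subset C^{2,\alpha}(\so)$ be the open set of functions $0<u<1$ for which
$M[u]$ is admissible, and define
\begin{equation}
\Psi:[0,1]\times U\to C^{0,\alpha}(\so),\qquad
\Psi(t,u)=G|_{M[u]}-\gamma_t .
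\end{equation}
By \eqref{graph}, locally $\Psi(t,u)=Q_t(x,u,Du,D^2u)$, where $Q_t$ is of class
$C^{2,\alpha}$, affine in $t$, and concave in $D^2u$ with negative definite
derivative. Composition with a $C^1$ function, such as $DQ_t$, is continuous
in $C^{0,\alpha}$, so $\Psi$ is $C^1$. Its derivative
\begin{equation}
D_u\Psi\,\varphi=-a^{ij}D_{ij}\varphi+a^iD_i\varphi+a\varphi,
\qquad (a^{ij})>0,
\end{equation}
is an elliptic operator with $C^{0,\alpha}$ coefficients on a closed manifold,
and thus Fredholm of index $0$.

By Lemma~\ref{L:C0} the only zero of $\Psi(0,\cdot)$ is $u\equiv s_0$. There
\begin{equation}
a=D_u\Psi\,1=\partial_s(P-\gamma_0)>0
\end{equation}
by \eqref{Lambda}. So $D_u\Psi$ is injective by the maximum principle, and
hence invertible.

By Schauder theory every zero $u$ of $\Psi(t,\cdot)$ is of class
$C^{4,\alpha}$, cf.\ \cite[Lemma 17.16]{GT}. Lemmas~\ref{L:C1} and~\ref{L:C2}
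and formula \eqref{graph} then confine $(x,u,Du,D^2u)$ to a fixed compact set
of space-like, strictly convex $2$-jets, on which the equations are uniformly
elliptic. For concave, uniformly elliptic equations with $C^2$ data, the
Evans--Krylov theorem \cite[Theorem 17.14]{GT} turns a $C^2$ bound into a
$C^{2,\beta}$ bound for some $\beta>0$. We apply it to $-u$, use the Schauder
estimates, and obtain
\begin{equation}
\|u\|_{C^{4,\alpha}(\so)}\le c\qquad\text{whenever }\Psi(t,u)=0.
\end{equation}
Every sequence of zeros $(t_k,u_k)$ therefore has a subsequence converging in
$[0,1]\times C^4(\so)$ to a pair $(t,u)$, where $u\in C^{4,\alpha}(\so)$,
$0\le u\le1$, and $M[u]$ is an admissible solution of \eqref{Et}. If $t<1$,
then $u\in U$ by Lemma~\ref{L:C0}.

Thus, for each $0<t_1<1$, the zero set of $\Psi$ in $[0,t_1]\times U$ is
compact, and Lemma~\ref{L:deg} provides a solution for $t=t_1$. Letting
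$t_1\to1$ and passing once more to a subsequence, we obtain an admissible graph
of class $C^{4,\alpha}$ that solves \eqref{Et} for $t=1$, which is
\eqref{problem}.
\end{proof}

\end{document}
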